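# Exact Fulde-Ferrell ground states of unequally charged Fermi gases on a finite ring

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mean-field theory predicts that two fermion species with different synthetic charges pair on a ring with a finite center-of-mass momentum, at any magnetic field. We study this Fulde-Ferrell (FF) state in the full many-body problem on a finite ring. For every atom number, attraction and field we construct exact FF eigenstates and bound the energy of all competing states from below. When the total flux is an integer, an FF state is always the unique ground state. At any other flux, an FF state is the true ground state for all atom numbers outside an exceptional set, whose fraction is at most proportional to the dimensionless coupling. For a charged-uncharged mixture with an odd number of pairs, a single exceptional set serves for all fields. The neutral component then carries a persistent current that reverses at half-integer flux.

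## I. Introduction

Cooper pairs with a finite center-of-mass (CM) momentum were proposed by Fulde and Ferrell and by Larkin and Ovchinnikov [1]. In their setting a Zeeman field separates the Fermi surfaces, and the paired state survives only in a limited range of fields.

Artificial gauge fields offer another route, because two atomic species can couple to the same field with different charges [2]. Subaşı and Ghazanfari [3] considered such a mixture on a thin ring. They found a population-balanced FF state whose momentum is proportional to the sum of the charges and whose gap does not depend on the field. Their analysis uses a mean-field approximation, a single pair momentum and the thermodynamic limit, and it tests stability against a uniform phase gradient.

On a finite ring the flux cannot in general be gauged away, and the FF state has competitors. These are states with broken pairs, and states whose angular momentum is not a multiple of the number of pairs. The latter do become ground states in repulsive mixtures [4]. For attractive fermions, persistent currents and the lowest states of given angular momentum have been studied numerically and with the Bethe ansatz [5–8]. Those studies either treat small systems or assume which Bethe solutions lie lowest. A pair-breaking gap has recently been proved for strongly attractive lattice fermions [9], but it does not determine the angular momentum.

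Here we compare the FF state with every other many-body state, without a mean-field approximation and without using integrability. We combine Galilean invariance [10] and spin-reflection positivity [11,12] with a Lee-Yang argument. The zero-free property that we need is a variant of the fermionic Lee-Yang theorem of Rayudu, Misawa, Zhao and Takahashi [13], and its proof follows the method of Lieb and Sokal [14]. The idea of extracting spectral gaps from such a property appears in Refs. [15], where an external field sets the gap. In our problem the pair charging energy plays that role, and Galilean invariance controls it.

In Sec. II we construct the exact FF states. In Sec. III we establish when they are the true ground states. Section IV describes observable consequences, and Sec. V summarizes the results and their limits. The appendices contain the technical derivations.

## II. Fulde-Ferrell state

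We consider $2n$ atoms of mass $M$ on a ring of radius $R$, with populations $N_\uparrow=n+j$ and $N_\downarrow=n-j$. In units of $\hbar^2/2MR^2$ the Hamiltonian is

$$
H=\sum_{i=1}^{N_\uparrow}(-i\partial_{\theta_i}-\phi_\uparrow)^2+\sum_{l=1}^{N_\downarrow}(-i\partial_{\theta'_l}-\phi_\downarrow)^2-U\sum_{i,l}\delta(\theta_i-\theta'_l),\qquad U>0. \tag{1}
$$

Here $\phi_\sigma=q_\sigma\pi R^2B/h$ is the flux seen by species $\sigma$. The usual dimensionless coupling has magnitude $\gamma=\pi U/2n$. The canonical angular momentum $P$ is conserved, and so is the mechanical one, $J=P-N_\uparrow\phi_\uparrow-N_\downarrow\phi_\downarrow$.

We write $s=\phi_\uparrow+\phi_\downarrow$ for the total flux and $\|s\|$ for its distance from the nearest integer. In the notation of Ref. [3], $s=2Q_+\Phi\,k_FR$.

Our reference system has opposite fluxes $(b,-b)$. Let $e_k(b)$ be its lowest energy with $k$ atoms of each species, and set $e_0=0$. Reflection and gauge invariance make $e_k$ even, with period 1. The function $e_k(b)-2kb^2$ is concave, since it is a minimum of affine functions of $b$.

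Appendix A establishes two properties of the reference system.

* Its balanced ground state is unique and has $P=0$. Its pair correlation $\langle\Delta^\dagger(\theta)\Delta(\theta')\rangle$, with $\Delta=\psi_\downarrow\psi_\uparrow$, is nonnegative, and is positive near $\theta=\theta'$.
* Every state with populations $(n+j,n-j)$ has energy at least

$$
\tfrac12\left[e_{n+j}(b)+e_{n-j}(b)\right]+Uj^2/\pi. \tag{2}
$$

For each integer $m$, let $H_m$ be the Hamiltonian (1) with both fluxes lowered by $(s-m)/2$. Expanding the squares gives

$$
H=H_m-(s-m)J-\tfrac n2(s-m)^2. \tag{3}
$$

The total flux in $H_m$ is the integer $m$. Multiplication by $\exp(im\sum_i\theta_i)$ therefore maps the reference system with

$$
b=a_m=\tfrac12(\phi_\uparrow-\phi_\downarrow-m)
$$

onto $H_m$. We call the image of the balanced reference ground state the FF state $\Psi_m$.

**Result 1.** *For all $n$, $U$, fluxes and $m$, the state $\Psi_m$ is the unique lowest balanced state of $H$ with $P=nm$. Its energy is*

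$$
E_m=e_n(a_m)+\tfrac n2(s-m)^2, \tag{4}
$$

*and its pair-momentum distribution has a strict maximum at $m$.*

Indeed, balanced states with $P=nm$ have $J=-n(s-m)$, so Eq. (3) reduces on them to $H=H_m+\frac n2(s-m)^2$. The pair correlation of $\Psi_m$ is $e^{im(\theta'-\theta)}$ times a nonnegative function that is positive near the diagonal. Its Fourier coefficient at $m$ therefore exceeds all the others.

The term $e_n(a_m)$ depends only on the parity of $m$. The lowest FF state thus has $m=\lfloor s\rfloor$ or $m=\lfloor s\rfloor+1$. Its CM momentum in units of $k_F$ is $\kappa=m/k_FR$, which lies within $1/k_FR$ of the mean-field value $2Q_+\Phi$.

The field independence of the mean-field gap also has a simple exact counterpart. At fixed populations, take a ground state at the fluxes that minimize the energy. Both species have zero mean mechanical momentum in this state, since otherwise a small change of flux would lower the energy. Used as a trial state, it shows by periodicity that the ground-state energy varies by at most $n/2$ over the whole flux plane. The energy needed to polarize the gas therefore differs from its zero-field value by at most $n/2=2E_F/n$.

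## III. Stability of the Fulde-Ferrell state

We now compare the FF states with all other states of $2n$ atoms. Define

$$
T_n(b)=\tfrac12\left[e_{n+1}(b)+e_{n-1}(b)\right],\qquad G_n(b)=T_n(b)-e_n(b).
$$

The quantity $G_n$ is half the pair charging energy. Let $e_n^{(2)}(b)$ be the second balanced eigenvalue of the reference system, counted with multiplicity. Appendix B proves that

$$
e_n(b)\le T_n(b)\le e^{(2)}_n(b). \tag{5}
$$

The first inequality says that $e_k$ is convex in $k$, so the average in Eq. (2) is at least $T_n$ when $j\neq0$. Hence every normalized state of polarization $j$ that is orthogonal to $\Psi_m$ obeys

$$
\langle H_m\rangle\ge T_n(a_m)+Uj^2/\pi. \tag{6}
$$

If $s=m$ is an integer, then $H=H_m$. In that case $\Psi_m$ is the unique ground state, for every $n$ and $U$.

For general flux we write $s=m+x$ with $m=\lfloor s\rfloor$. We abbreviate $a=a_m$ and $a'=a_{m+1}=a-\frac12$, and define

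$$
D_n=n-G_n(a)-G_n(a'). \tag{7}
$$

This quantity vanishes for the ideal gas. There $G_n(b)$ is the spacing between the $n$th and $(n+1)$th single-particle levels. For $0\le b\le\frac12$ the spacing is $n(1-2b)$ for odd $n$ and $2nb$ for even $n$, so the two terms in Eq. (7) add up to $n$.

**Result 2.** *For all $n$, $U$ and fluxes, $0\le D_n\le n$. Every eigenstate of polarization $j$ that is orthogonal to $\Psi_m$ and $\Psi_{m+1}$ has an energy $E$ satisfying*

$$
E-\min(E_m,E_{m+1})\ \ge\ \frac{Uj^2}{\pi}+\max(A_1,A_2), \tag{8}
$$

*where*

$$
A_1=(1-x)G_n(a)+xG_n(a')-nx(1-x),\qquad A_2=(1-\|s\|)\,(n\|s\|-D_n).
$$

To prove this, we first use each FF state as an excited trial state for the other. They are orthogonal because their angular momenta differ. By Eq. (3), $\Psi_{m+1}$ is an eigenstate of $H_m$ with eigenvalue $e_n(a')+n/2$. The same holds with the two states exchanged, so Eq. (6) gives

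$$
d\equiv e_n(a')+\tfrac n2-T_n(a)\ge0,\qquad d'\equiv e_n(a)+\tfrac n2-T_n(a')\ge0. \tag{9}
$$

Their sum is $D_n$, so $D_n\ge0$. The bound $D_n\le n$ follows from $G_n\ge0$.

Next we eliminate $J$ between Eq. (3) for $m$ and for $m+1$. This gives the operator identity

$$
H=(1-x)H_m+xH_{m+1}-\tfrac n2x(1-x). \tag{10}
$$

Applying Eq. (6) to both Hamiltonians, we find $E\ge Uj^2/\pi+F$, where

$$
F=(1-x)T_n(a)+xT_n(a')-\tfrac n2x(1-x).
$$

Using Eqs. (4) and (9), we can write $F$ in two ways:

$$
F=(1-x)E_m+xE_{m+1}+A_1,
$$

$$
F=xE_m+(1-x)E_{m+1}+nx(1-x)-(1-x)d-xd'.
$$

Both weighted averages of $E_m$ and $E_{m+1}$ are at least their minimum. Moreover, $x(1-x)=\|s\|(1-\|s\|)$ and $(1-x)d+xd'\le(1-\|s\|)D_n$. This proves Eq. (8).

Since $A_1\ge-n/4$, no ground state is polarized when $\gamma>\pi^2/8$. This holds for every atom number, field and charge ratio.

Equation (8) also shows that the ground state is an FF state whenever $D_n<n\|s\|$. We now show that this condition can fail only rarely. Let $e_n^0$ denote the ideal-gas energy, and introduce the interaction energy

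$$
S_n=\sum_{b\in\{a,a'\}}\left[e_n^0(b)-e_n(b)\right]\ge0 .
$$

Because Eq. (7) vanishes for the ideal gas,

$$
D_n=\tfrac12\left(S_{n+1}-2S_n+S_{n-1}\right). \tag{11}
$$

Thus $S_n$ is convex. It is also nondecreasing, since $S_0=0$. Summing Eq. (11) gives

$$
\sum_{n=N}^{2N-1}D_n\le\tfrac12\left(S_{2N}-S_{2N-1}\right)\le\frac{S_{4N}}{4N}\le20UN+16U^2. \tag{12}
$$

The last step uses the estimate $e_n^0-e_n\le\frac52Un^2+8U^2n$ for $n\ge4$, derived in Appendix C.

All terms in the sum are nonnegative. For $0<\lambda\le1$ we therefore obtain

$$
\#\{n:\ N\le n<2N,\ D_n\ge\lambda n\}\le 21\,U/\lambda. \tag{13}
$$

For $U\le N/16$ this follows from Eq. (12). For larger $U$ the right side exceeds $N$, and the bound is trivial. Choosing $\lambda=\|s\|$ gives our main result.

**Result 3.** *Fix any attraction and any fluxes with $s$ not an integer. For every $N\ge1$, and for all but at most $21U/\|s\|$ of the pair numbers $N\le n<2N$, the ground state of $2n$ atoms is the lower of the FF states $\Psi_{\lfloor s\rfloor}$ and $\Psi_{\lfloor s\rfloor+1}$. It is unique unless these two have equal energy.*

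With $\gamma$ evaluated at $n=N$, the exceptional fraction is below $14\gamma/\|s\|$. The bound is uniform in the size of the ring. It therefore covers rings smaller than a Cooper pair, rings much larger than a pair, and the crossover between them. Choosing $\lambda=\|s\|/2$ doubles the allowed number of exceptions and gives a gap of at least $n\|s\|/4$ to all states other than the two FF states.

The constant in Eq. (13) is conservative. In a long ring, Eq. (11) relates the average of $D_n/n$ over a narrow density window to the compressibility. The average is $1-v^2/v_F^2$, where $v$ is the sound velocity. The known weak-coupling value $v/v_F\simeq1-\gamma/\pi^2$ [16] then bounds the exceptional fraction by about $2\gamma/(\pi^2\|s\|)$. Our proofs do not use this estimate.

For the charged-uncharged mixture emphasized in Ref. [3], the exceptional set can be chosen independently of the field. Let $D_n^*$ be Eq. (7) evaluated at $a=0$.

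**Result 4.** *Let $\phi_\downarrow=0$, let $n$ be odd, and suppose that $D_n^*<n/8$. Then, at every field, the ground state is $\Psi_m$ with $m$ the integer nearest to $\phi_\uparrow$. It is unique except at half-integer $\phi_\uparrow$, where two FF states cross. The hypothesis fails for at most $168U$ values of $n$ in each range $N\le n<2N$.*

The count is Eq. (13) with $\lambda=1/8$. For the rest, note that here $a=x/2$ and $a'=-(1-x)/2$. We need two bounds on the reference energies.

First, concavity and evenness give $e_n(b)\le e_n(0)+2nb^2$.

Second, $e_k(b)\ge e_k(\frac12)$ for even $k$, by the standard parity argument [17]. Gauge away the flux and order the atoms of each species. The wave function then vanishes when like atoms meet, and it acquires the phase $(-1)^{k-1}e^{\mp2\pi ib}$ under a cyclic shift. Its modulus has no larger energy and obeys the boundary conditions for $b=\frac12$.

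Applying the second bound to $k=n\pm1$, and then using Eq. (9), we get

$$
G_n(b)\ge T_n(\tfrac12)-e_n(0)-2nb^2\ge\tfrac n2-D_n^*-2nb^2 .
$$

It follows that

$$
A_1\ge\tfrac n2-D_n^*-\tfrac{3n}{2}x(1-x)\ge\tfrac n8-D_n^*>0,
$$

so the ground state is one of the two FF states.

To decide between them, consider $g(b)=e_n(b)-2n(b-\frac12)^2$. This function is concave, even about $b=\frac12$, and not constant. It is also analytic, because the reference ground state is nondegenerate. Hence it increases strictly for $b<\frac12$. By Eq. (4),

$$
E_m-E_{m+1}=g\!\left(\tfrac x2\right)-g\!\left(\tfrac{1-x}{2}\right),
$$

which has the sign of $x-\frac12$. This completes the proof.

## IV. Experimental signatures

In an FF ground state the pair-momentum distribution peaks at $m$, and the canonical angular momentum is exactly $nm$. The total mechanical angular momentum $J=n(m-s)$ is a sawtooth function of the field, with a slope that does not depend on the interaction. Quantized circulation has already been observed in fermionic rings [18].

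A shift of the canonical momentum distribution of the charged species also occurs in an ideal gas. The current of the neutral species is a sharper test. The Hellmann-Feynman theorem gives $J_\uparrow-J_\downarrow=-\frac12e_n'(a_m)$ for the mean mechanical momenta. For $\phi_\downarrow=0$ we therefore have

$$
J_\downarrow=\tfrac14\left[e_n'(a_m)-4na_m\right],\qquad a_m=\tfrac12(\phi_\uparrow-m). \tag{14}
$$

In the setting of Result 4 this current is zero for the ideal gas. For every $U>0$, the function $e_n(b)-2nb^2$ is even, concave, analytic and not constant. Its derivative therefore vanishes only at $b=0$, and $J_\downarrow$ is nonzero with the sign of $m-\phi_\uparrow$ whenever $\phi_\uparrow\ne m$.

The neutral atoms thus circulate although they do not couple to the field, and their flow reverses at each half-integer flux. In rings much larger than a pair, $e_n$ is known to become insensitive to $b$ [19]. Equation (14) then assigns half of the total current to them.

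## V. Conclusion

We have replaced the mean-field FF state of an unequally charged gas by an exact eigenstate on a finite ring, and we have tested it against all many-body states. It is always the ground state at integer total flux. At any other field and charge ratio, it is the ground state for all atom numbers outside a set whose fraction is at most $14\gamma/\|s\|$.

We have not shown that this set is empty, and the count is informative only at weak coupling. At stronger coupling, Eq. (8) remains a rigorous criterion that involves only ground-state energies, and it excludes polarized ground states at every field for $\gamma>\pi^2/8$. It does not exclude intermediate angular momenta near half-integer total flux in that regime. Whether an FF state is the ground state for every atom number and coupling remains open.

## Appendix A: The reference system

We regard the wave function as the kernel of an operator $W$ from the antisymmetric space of the $\downarrow$ coordinates to that of the $\uparrow$ coordinates [11]. At fluxes $(b,-b)$ the two kinetic operators are complex conjugates. With $K=\sum_i(-i\partial_{\theta_i}-b)^2$ and $\rho_q=\sum_ie^{iq\theta_i}$, the energy is

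$$
\mathcal E(W)=\operatorname{Tr}KWW^\dagger+\operatorname{Tr}KW^\dagger W-\frac U{2\pi}\sum_{q\in\mathbb Z}\operatorname{Tr}W^\dagger\rho_qW\rho_q^\dagger .
$$

The sum converges whenever the kinetic energy is finite.

Write $W=\sum_iw_i|u_i\rangle\langle v_i|$, with $w_i>0$ and $\sum_i w_i^2=1$. The last trace equals $\sum_{il}w_iw_lB_{il}\overline{C_{il}}$, where $B_{il}=\langle u_i|\rho_q|u_l\rangle$ and $C_{il}=\langle v_i|\rho_q|v_l\rangle$. We use

$$
2\operatorname{Re}B\overline C=|B|^2+|C|^2-|B-C|^2
$$

and keep the last term only for $q=0$, where $B_{il}-C_{il}=2j\delta_{il}$. This gives

$$
\mathcal E(W)\ge\tfrac12\left[\mathcal E(|W^\dagger|)+\mathcal E(|W|)\right]+Uj^2/\pi, \tag{A1}
$$

which implies Eq. (2).

Now let $j=0$. The ground space is spanned by Hermitian operators. If $W$ is one of them, then $|W|$ is a ground state by Eq. (A1), and the nonnegative operators $|W|\pm W$ lie in the ground space too.

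We claim that a nonzero ground state $W\ge0$ has trivial kernel. Suppose $W\Phi=0$, and put $\Phi_t=e^{-tK}\Phi$. For $\lambda>|e_n|$, the integral form of the eigenvalue equation gives

$$
0=\int_0^\infty\! dt\,e^{-\lambda t}\Big[(\lambda+e_n)\langle\Phi_t|W|\Phi_t\rangle+\frac U{2\pi}\sum_q\langle\Phi_t|\rho_qW\rho_q^\dagger|\Phi_t\rangle\Big].
$$

Every term is nonnegative, so the kernel of $W$ is invariant under $e^{-tK}$ and under all $\rho_q$. By the Stone-Weierstrass theorem it is invariant under multiplication by every continuous symmetric function. If $\Phi\neq0$, then $\Phi_t$ is analytic and nonzero almost everywhere, so its multiples by such functions are dense. This would force $W=0$.

Every Hermitian ground state is therefore definite. Two definite operators cannot be orthogonal, so the ground state is unique and can be chosen positive. Rotations preserve positivity, and hence $P=0$.

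The state $\Delta(\theta)\Psi$ corresponds to the nonnegative operator $\psi(\theta)W\psi^\dagger(\theta)$, which depends continuously on $\theta$. The pair correlation is the trace of a product of two such operators, so it is nonnegative. Its diagonal value is independent of $\theta$. This value is positive, since otherwise the interaction energy would vanish, contradicting the Hartree bound $e_n\le e_n^0-Un^2/2\pi$.

## Appendix B: Bound on the excitation energy

We restrict the two species to finite, mutually conjugate sets of plane waves. On operators $W$ over the resulting one-species Fock space, the Hamiltonian acts as

$$
\mathcal LW=KW+WK-\int d\nu(v)\,n_vWn_v,\qquad n_v=c^\dagger(v)c(v).
$$

Here $v$ runs over the projected delta functions, with $d\nu=U\,d\theta$. We add to $\nu$ a small multiple $\eta$ of the uniform measure on unit vectors.

It suffices to prove Eq. (5) for this model. The eigenvalues converge when we first send $\eta\to0$ and then remove the cutoff, by the min-max principle. As in Appendix A, each balanced sector has a ground state $W\ge0$.

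For a one-particle matrix $X$, let $\Gamma_k(X)$ be its $k$th exterior power, and let $\Gamma=\bigoplus_k\Gamma_k$. The matrices $\Gamma_k(X)$ span all operators on the $k$-particle space. Let $\Omega=\{X:X+X^\dagger>0\}$. We call $W$ *stable* if the polynomial

$$
p_W(Y)=\operatorname{Tr}W\,\Gamma(Y)
$$

has no zero in $\Omega$.

### 1. The evolution preserves stability

The kinetic evolution replaces $Y$ by $AYA$ with $A>0$, and this map preserves $\Omega$. For the interaction we use the identities

$$
\Gamma(Y)+\alpha\,c^\dagger(v)\Gamma(Y)c(v)=\Gamma(Y+\alpha vv^\dagger),
$$

$$
\Gamma(Y)+\beta\,c(v)\Gamma(Y)c^\dagger(v)=(1+\beta v^\dagger Yv)\,\Gamma\big((Y^{-1}+\beta vv^\dagger)^{-1}\big).
$$

The first follows from multilinearity. The second follows from its rank-one analogue for general vectors, together with $\Gamma(Y)c^\dagger(v)=c^\dagger(Yv)\Gamma(Y)$ and $c(v)\Gamma(Y)=\Gamma(Y)c(Y^\dagger v)$.

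For $\operatorname{Re}\alpha\ge0$ and $\operatorname{Re}\beta\ge0$, both operations keep the argument in $\Omega$, and the prefactor is nonzero. Apply the second operation and then the first, with $\alpha=\beta=z$, and take the trace with a stable $W$. The result is a polynomial $q_0+q_1z+q_2z^2$ with no zero in $\operatorname{Re}z\ge0$. Its outer coefficients are $q_0=p_W(Y)$ and $q_2=p_{n_vWn_v}(Y)$.

If $q_2\ne0$, then $q_0/q_2$ is a product of two numbers in the open left half-plane, and so it does not lie in $(-\infty,0]$. Thus $q_0+\tau q_2\neq0$ for every $\tau\ge0$. In other words, $W+\tau n_vWn_v$ is stable.

For $X$ in the closure $\overline\Omega$, the operator $\Gamma(X)$ is stable, because $p_{\Gamma(X)}(Y)=\det(Y^{-1}+X)\det Y$. The Trotter formula and Hurwitz's theorem now give

$$
Z_t(X,Y)\equiv\operatorname{Tr}\big[\Gamma(Y)\,e^{-t\mathcal L}\Gamma(X)\big]\ne0\qquad(X\in\overline\Omega,\ Y\in\Omega). \tag{B1}
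$$

The limit cannot vanish identically, since $Z_t(X,0)=1$.

### 2. Convexity

Take $X$ and $Y$ to be multiples of the identity. Equation (B1) shows that $\sum_kZ_kz^k$, with $Z_k=\operatorname{Tr}e^{-t\mathcal L}\Gamma_k(1)>0$, has only negative zeros. Newton's inequalities then give $Z_k^2\ge Z_{k+1}Z_{k-1}$.

A nonnegative ground state has positive trace, so $Z_k$ is asymptotically proportional to $e^{-te_k}$. Letting $t\to\infty$ proves the first inequality in Eq. (5).

### 3. Components below the threshold are stable

Put $\mu=(e_{n+1}-e_{n-1})/2$. By convexity, $e_k-\mu(k-n)\ge T_n$ for all $k\ne n$.

Take $X\in\overline\Omega$. Let $\varphi$ be the lowest nonzero spectral component of $\Gamma_n(X)$, and suppose that its eigenvalue satisfies $E<T_n$. Then

$$
e^{t(E-\mu n)}Z_t(X,e^{t\mu}Y)\longrightarrow p_\varphi(Y)
$$

locally uniformly as $t\to\infty$. By Hurwitz's theorem, $\varphi$ is stable.

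The polynomial $p_\varphi$ is homogeneous of degree $n$. For $Y,Y'>0$ and $z\notin(-\infty,0]$, some phase rotates $Y+zY'$ into $\Omega$. All zeros of $p_\varphi(Y+zY')$ are therefore negative, which implies $p_\varphi(Y)/p_\varphi(Y')>0$.

After adjusting the phase of $\varphi$, we let $Y$ tend to a projector of rank $n$. This gives $\langle\Phi|\varphi|\Phi\rangle\ge0$ for every Slater determinant $\Phi$.

### 4. Only one eigenvector has this positivity

Suppose that $h_w(\Phi)=\langle\Phi|w|\Phi\rangle$ is nonnegative on Slater determinants and vanishes at one of them, $\Phi$. The vectors $e^{\tau K}\Phi$ and $n_v\Phi$ are again Slater determinants, or zero. The kinetic term below is a derivative at a minimum and vanishes, so

$$
\langle\Phi|\mathcal Lw|\Phi\rangle=-\int d\nu(v)\,h_w(n_v\Phi)\le0. \tag{B2}
$$

If $w$ is an eigenvector, the left side is zero. Since $\eta>0$, it follows that $h_w(n_v\Phi)=0$ for every $v$.

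For orthonormal $v_1,\dots,v_n$, the product $n_{v_1}\cdots n_{v_n}$ projects onto the corresponding Slater determinant. Iterating, we find that $h_w$ vanishes on all determinants not orthogonal to $\Phi$, and by continuity on all determinants. Their projectors span all operators, so $w=0$. A nonzero eigenvector with $h_w\ge0$ therefore has $h_w>0$.

Let $\varphi$ and $\varphi'$ be two such eigenvectors, with eigenvalues $E\ge E'$. Set $w=\varphi-c\varphi'$, where $c=\min h_\varphi/h_{\varphi'}$. At a minimizer, Eq. (B2) gives $(E-E')h_\varphi\le0$. Hence $E=E'$, so $w$ is an eigenvector for which $h_w$ has a zero. Thus $w=0$.

### 5. Only one level lies below the threshold

If $e_n=T_n$ there is nothing to prove. Otherwise let $f$ be the ground-state component of $\Gamma_n(1)$. It is Hermitian, and it is stable by step 3.

Let $X_0$ be a Hermitian zero of $p_f$. Then $iX_0\in\overline\Omega$. If $\Gamma_n(X_0)$ had any component below $T_n$, steps 3 and 4 would make the lowest one a nonzero multiple of $f$. This contradicts $\operatorname{Tr}f\,\Gamma_n(X_0)=0$. Consequently, for every eigenvector $\varphi$ below $T_n$, the polynomial $p_{\varphi^\dagger}$ vanishes at all Hermitian zeros of $p_f$.

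The polynomial $p_f$ has no repeated factor. It is affine along each direction $vv^\dagger$, so a repeated factor would be constant along all these directions, and they span all matrices. Also $p_f(1)\ne0$. For generic Hermitian $X$, the polynomial $z\mapsto p_f(X+z)$ therefore has $n$ distinct zeros. These zeros are real, by stability.

The polynomial $p_{\varphi^\dagger}(X+z)$ has degree at most $n$ and shares these zeros. Comparing leading coefficients gives

$$
p_{\varphi^\dagger}=\frac{p_{\varphi^\dagger}(1)}{p_f(1)}\,p_f .
$$

So $\varphi$ is proportional to $f$. This proves the second inequality in Eq. (5).

## Appendix C: Interaction energy

Let $\Lambda\ge1$ and $\Lambda_i=2^i\Lambda$. Let $\psi_\sigma^{(i)}(\theta)$ be the part of the field operator whose mechanical momentum has magnitude at most $\Lambda_i$. It contains at most $3\Lambda_i$ modes, so $\|\psi^{(i)}_\sigma(\theta)\|^2\le r_i=3\Lambda_i/2\pi$. With $\chi^{(i)}=\psi^{(i)}-\psi^{(i-1)}$, we have

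$$
\psi_\downarrow\psi_\uparrow=\psi^{(0)}_\downarrow\psi^{(0)}_\uparrow+\sum_{i\ge1}\big[\chi^{(i)}_\downarrow\psi^{(i)}_\uparrow+\psi^{(i-1)}_\downarrow\chi^{(i)}_\uparrow\big].
$$

Consider a normalized balanced state $\Psi$ with kinetic energy $\mathcal K$, and put $V=\int d\theta\,\|\psi_\downarrow\psi_\uparrow\Psi\|^2$. Let $N_i$ be the mean number of atoms in the $i$th momentum shell, so that $\sum_{i\ge1}\Lambda_{i-1}^2N_i\le\mathcal K$. The triangle and Cauchy-Schwarz inequalities give

$$
\sqrt V\le\sqrt{r_0n}+\sum_{i\ge1}\sqrt{2r_iN_i}\le\sqrt{\frac{3\Lambda n}{2\pi}}+\sqrt{\frac{12\,\mathcal K}{\pi\Lambda}} .
$$

Hence $V\le\Lambda n+8\mathcal K/\Lambda$. Choosing $\Lambda=n+8U$, we find $e_n\ge(1-8U/\Lambda)e_n^0-U\Lambda n$. For $n\ge4$ the ideal-gas energy satisfies $e_n^0\le n^3/6+n/3\le3n^3/16$. Therefore

$$
e_n^0-e_n\le\tfrac52Un^2+8U^2n,
$$

which is the estimate used in Eq. (12).
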